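\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hp}{H^1_{\rm par}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\title[Integrality of cohomologically rigid local systems]{A short proof of the integrality of cohomologically rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

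\begin{document}

\begin{abstract}
Esnault and Groechenig showed that on a smooth quasiprojective complex variety, irreducible cohomologically rigid local systems with finite determinant and quasi-unipotent monodromy at infinity are integral. We give a shorter proof. Like theirs, it rests on $\ell$-adic companions and on weights. The passage between characteristics $0$ and $p$ is reduced to one lemma on the kernel of the specialization homomorphism. No moduli stack, tangential base point or local acyclicity theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected quasiprojective variety over $\C$. Choose a {\it good compactification} $j\colon X\hookrightarrow \bar X$, so $\bar X$ is smooth and proper and $D=\bar X\setminus X$ has normal crossings. One calls an irreducible complex local system $\sV$ on $X$ {\it cohomologically rigid} when $\HH^1(\bar X,j_{!*}\End^0\sV)$ vanishes. Here $\End^0$ denotes the endomorphisms of trace zero, and local systems are placed in degree $0$. One calls $\sV$ {\it integral} when it is the complexification of a local system of finitely generated projective $\sO_L$-modules, for some number field $L\subset\C$.

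Simpson \cite{Sim92} predicted that rigid local systems come from geometry, and hence are integral. The aim of this note is to simplify the proof of the following case of his prediction.

\begin{thm}[Esnault--Groechenig {\cite[Thm.~1.1]{EG18}}]\label{thm:int}
Let $\sV$ be an irreducible cohomologically rigid complex local system on $X$. If $\det\sV$ has finite order and the local monodromies of $\sV$ around the components of $D$ are quasi-unipotent, then $\sV$ is integral.
\end{thm}

The proof in \cite{EG18} was extended to reductive groups by Klevdal and Patrikis \cite{KP20}, and is revisited in \cite[Lecture~7]{Esn23} and \cite[\S6]{dJE22}. We keep its strategy. The local system $\sV$ belongs to a finite set $\sS$ of local systems of the same kind, all of which are integral at a suitable prime $\ell$. They descend to a reduction of $X$ over a finite field of large characteristic $p$, where they have $\ell'$-adic companions for a prescribed prime $\ell'$. The theory of weights shows that the companions lie in $\sS$ again. By counting they exhaust $\sS$, so $\sV$ is integral at $\ell'$.

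We do not know how to avoid companions or weights. What we simplify is the rest of the argument, which we carry out with representations of two groups: the topological fundamental group $\Gamma$ of $X$, and the tame fundamental group $\Pi$ of its reduction over $\bar\F_p$. The main point is Proposition~\ref{prop:comp}: {\it for every $l$-adic representation of $\Pi$ with $l\neq p$, the groups $\Gamma$ and $\Pi$ have the same $1$-cocycles}. This includes representations whose image has order divisible by $p$. We need this generality, since the companions only appear after $p$ has been chosen.

The proposition is used twice. First, it carries the rigidity of the companions back to $\C$. This replaces the local acyclicity theorem, the Betti--\'etale comparison for constructible sheaves and the \'etale intermediate extensions used in \cite{EG18}. Second, it describes $\sS$ in terms of $\Pi$ and its inertia subgroups, so that Frobenius visibly permutes $\sS$. The descent to a finite field then takes a few lines. In \cite[Prop.~3.1]{EG18} it takes a moduli stack, a continuity argument on its $\ell$-adic points, a computation with tangential base points and the lifting of a projective representation.

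Several ingredients are due to others. The lemma behind Proposition~\ref{prop:comp} is Grothendieck's proof of the specialization theorem \cite[X, \S3]{SGA1}, run on a cover of $X$. The description of rigidity by cocycles is Deligne's (\cite[Prop.~2.3, Rem.~2.4]{EG18}, see also \cite[\S4]{KP20}). The finiteness of $\sS$ is Weil's argument \cite{Wei64}. The arithmeticity of rigid local systems goes back to \cite[Thm.~4]{Sim92}, and the idea of deducing it from a permutation of a finite set can be found in \cite[\S5.3]{Lit24}. Lemma~\ref{lem:weights} is a version of the weight argument of \cite[\S3]{EG18}, and the last step, from traces to lattices, is from \cite{Bas80}. All of these are proved below, and no result of \cite{EG18} is assumed.

\section{Cohomologically rigid representations with prescribed eigenvalues at infinity}\label{sec:rig}

Let $G$ be a group with marked elements $\gamma_1,\dots,\gamma_m$, and let $A$ be a representation of $G$. We write $\Hp(G,A)\subset H^1(G,A)$ for the space of classes of cocycles $c$ with
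\[
c(\gamma_i)\in(\gamma_i-1)A\quad\text{for all } i .
\]
For profinite $G$, representations and cocycles are continuous. The condition says that the class dies on the (closed) subgroup generated by each $\gamma_i$. It depends only on the conjugacy classes of these subgroups.

\begin{proposition}\label{prop:par}
In $\Gamma=\pi_1^{\rm top}(X,x)$, mark finitely many small loops $\gamma_i$ around $D$, at least one for each component. Then $\HH^1(\bar X,j_{!*}A)=\Hp(\Gamma,A)$ for every complex local system $A$ on $X$.
\end{proposition}

\begin{proof}
Let $a\colon X\to U=\bar X\setminus D_{\rm sing}$ be the inclusion. By \cite[Prop.~2.1.11]{BBD82}, $j_{!*}A$ is obtained from $a_*A$ by successive functors $\tau_{\le k-1}Ru_*$, where $u$ adds the stratum of codimension $k\ge2$. These do not change $\HH^1$. By the Leray spectral sequence,
\[
\HH^1(\bar X,j_{!*}A)=H^1(U,a_*A)=\ker\big(H^1(\Gamma,A)\to H^0(U,R^1a_*A)\big).
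\]
The sheaf $R^1a_*A$ is a local system on $D\cap U$, with stalk $A/(\gamma_i-1)A$ at the centre of $\gamma_i$. Each component of $D$ meets $U$ in a connected set, so a section vanishes if it vanishes in these stalks.
\end{proof}

For Theorem~\ref{thm:int} we may assume that $\dim X=n\ge1$, that $\bar X$ is projective and that $D$ has strict normal crossings. Indeed, by Hironaka's theorem such a compactification dominates the given one. Passing to it only adds loops, so $\Hp$ can only shrink. Each new loop is a product of commuting conjugates of old ones, so it acts quasi-unipotently on $\sV$.

Let $\bar C\subset\bar X$ be a general linear section of dimension $1$ (so $\bar C=\bar X$ if $n=1$), and put $C=\bar C\cap X$. The curve $\bar C$ is smooth and connected, meets every component of $D$, and meets $D$ transversally in points $y_1,\dots,y_m$. We take $x$ in $C$. By the Lefschetz theorem \cite[Part~II, \S1.1]{GM88}, the map $\pi_1^{\rm top}(C,x)\to\Gamma$ is surjective. From now on $\gamma_i$ is the image of a loop in $C$ around $y_i$.

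Fix integers $r,h\ge1$. Let $\sS$ be the set of isomorphism classes of irreducible representations $\rho\colon\Gamma\to GL(r,\C)$ such that
\begin{equation}\label{eq:S}
(\det\rho)^h=1,\qquad \rho(\gamma_i)^h \text{ is unipotent for all } i,\qquad \Hp(\Gamma,\End^0\rho)=0 .
\end{equation}
By Proposition~\ref{prop:par}, the monodromy of $\sV$ lies in $\sS$ for suitable $r$ and $h$.

\begin{proposition}\label{prop:finite}
The set $\sS$ is finite, and its members are defined over a number field.
\end{proposition}

\begin{proof}
As $\Gamma$ is finitely generated, \eqref{eq:S} leaves finitely many choices for the character $\det\rho$ and for the conjugacy classes of the $\rho(\gamma_i)$. For each choice, the homomorphisms $\Gamma\to GL(r)$ with these data form a variety $M$ defined over $\bar\Q$. A tangent vector to $M$ at $\rho$ has the form $(1+\epsilon c)\rho$, where $c$ is a cocycle with values in $\End^0\rho$ and $c(\gamma_i)\in(\gamma_i-1)\End^0\rho$. If $\rho\in\sS$, then $c$ is a coboundary, so the vector is tangent to the conjugation orbit of $\rho$. This orbit is smooth and has the same tangent spaces as $M$, hence is Zariski open in $M_\C$. There are only finitely many open orbits, and each contains a $\bar\Q$-point.
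\end{proof}

\section{Proof of Theorem~\ref{thm:int}}\label{sec:proof}

By Proposition~\ref{prop:finite}, we may assume that all $\rho\in\sS$ take values in $GL(r,\sO_L[1/b])$, for one number field $L\subset\C$ and one integer $b\ge1$. Choose a prime $\ell\nmid b$ and a field isomorphism $\iota\colon\C\cong\bar\Q_\ell$. Through $\iota$, all $\rho\in\sS$ take values in $GL(r,\sO_E)$ for a finite extension $E$ of $\Q_\ell$. Let $k_E$ be its residue field.

Let $\ell'$ be any prime and $\iota'\colon\C\cong\bar\Q_{\ell'}$ any field isomorphism. We identify the three coefficient fields by means of $\iota$ and $\iota'$. Our goal is to show that the members of $\sS$ have traces in $\bar\Z_{\ell'}$.

\medskip

Choose a model of $(\bar X,D,\bar C,y_i,x)$ over a finitely generated ring $B\subset\C$. We arrange that $\bar X$ and $\bar C$ are smooth and projective over $B$ with geometrically connected fibres, that $D$ has strict normal crossings relative to $B$, that $\bar C\cap D$ is the disjoint union of the sections $y_i$, and that $x$ is a section of $C$. By \cite{Cas76}, $B$ embeds in $\Z_p$ for infinitely many primes $p$. Fix such an embedding with
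\[
p\nmid \ell\,\ell'\,|GL(r,k_E)| .
\]
Let $R=W(\bar\F_p)$, with fraction field $F$. An isomorphism $\bar F\cong\C$ over $B$ identifies $X$ with the geometric generic fibre of $X_R$. We denote by $Y$, $Z$, $\bar Z$ the special fibres of $X_R$, $C_R$, $\bar C_R$, and by $\Pi$ the tame fundamental group of $Y$. All base points are given by $x$.

We use Grothendieck's specialization theory in the following form (\cite[XIII, 2.10--2.12]{SGA1}, \cite[\S3, App.~A]{LO10}). Let $R'$ be the ring of integers of a finite extension of $F$. Restriction to $Y$ is an equivalence between finite \'etale covers of $X_{R'}$ and tame covers of $Y$. (Over $R'$ tameness is automatic, as the generic points of $D_{R'}$ have characteristic $0$.) Thus $\pi_1^{\text{\'et}}(X_{R'})=\Pi$, and the induced homomorphism
\[
sp\colon\hat\Gamma=\pi_1^{\text{\'et}}(X)\longrightarrow\Pi
\]
is surjective. The same holds for the curve, compatibly with its inclusion in $X$, and the loop around $y_i$ specializes to a topological generator of a tame inertia group of $Z$ at $y_i$. We mark the elements $sp(\gamma_i)$ in $\Pi$, and write $I_i$ for the closed subgroup generated by $sp(\gamma_i)$.

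\begin{lemma}\label{lem:kernel}
Let $N=\ker(sp)$, and let $f\colon\hat\Gamma\to G$ be a continuous homomorphism to a profinite group. If $f(N)$ has order prime to $p$, then $f$ factors through $\Pi$.
\end{lemma}

\begin{proof}
We may assume that $G$ is finite and $f$ is onto. Let $X'\to X$ be the corresponding $G$-cover, and put $H=f(N)$. As $G/H$ is a quotient of $\Pi$, the cover $X'/H$ is the geometric generic fibre of a finite \'etale cover $\sW\to X_R$. After a finite extension of $R$, the $H$-cover $X'\to X'/H$ is defined over the generic fibre of $\sW$. It is tamely ramified at the generic points of the special fibre, because $p\nmid|H|$. Since $\sW$ is smooth over $R$, a uniformizer $\varpi$ of $R$ is a uniformizer at these points. By Abhyankar's lemma \cite[X, 3.6]{SGA1}, the ramification disappears over $R'=R[\varpi^{1/|H|}]$. By purity of the branch locus \cite[X, 3.1]{SGA1}, the cover then extends to a finite \'etale cover of $\sW_{R'}$. So $X'$ comes from a finite \'etale cover of $X_{R'}$, which means that $f$ factors through $\Pi$.
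\end{proof}

\begin{proposition}\label{prop:comp}
Let $A$ be a $\bar\Q_l$-representation of $\Pi$, where $l\neq p$. Every $1$-cocycle $\Gamma\to A$ comes from a unique continuous cocycle $\Pi\to A$. In particular $\Hp(\Pi,A)=\Hp(\Gamma,A)$.
\end{proposition}

\begin{proof}
Uniqueness holds because $\Gamma$ has dense image in $\Pi$. Given a cocycle $c$, choose a $\Pi$-stable finitely generated $\Z_l$-submodule $\Lambda\subset A$ containing its values on a finite set of generators of $\Gamma$. Then $\Lambda$ contains all values of $c$, and $\gamma\mapsto(c(\gamma),sp(\gamma))$ is a homomorphism from $\Gamma$ to the profinite group $\Lambda\rtimes\Pi$. Its extension to $\hat\Gamma$ sends $N$ into the pro-$l$ group $\Lambda$. By Lemma~\ref{lem:kernel} it factors through $\Pi$.
\end{proof}

By density, restriction from $\Pi$ to $\Gamma$ also preserves subrepresentations and homomorphisms. So the restriction of a rank $r$ representation $\rho$ of $\Pi$ over $\bar\Q_\ell$ or $\bar\Q_{\ell'}$ lies in $\sS$ if and only if $\rho$ is irreducible and
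\begin{equation}\label{eq:Pi}
(\det\rho)^h=1,\qquad \rho(g)^h \text{ is unipotent for all } g\in\textstyle\bigcup_i I_i,\qquad \Hp(\Pi,\End^0\rho)=0 .
\end{equation}
The group $GL(r,\sO_E)$ has order prime to $p$, so by Lemma~\ref{lem:kernel} every member of $\sS$ arises in this way over $\bar\Q_\ell$.

\begin{proposition}\label{prop:descent}
There is a power $q$ of $p$ such that every $\rho\in\sS$ is the geometric monodromy representation of a tame lisse $\bar\Q_\ell$-sheaf $\sV_\rho$ on $X_{\F_q}$ with $(\det\sV_\rho)^{\otimes h}$ trivial.
\end{proposition}

\begin{proof}
The rational point $x$ identifies the tame fundamental group of $X_{\F_p}$ with $\Pi\rtimes\hat\Z$. Let $\varphi$ be the automorphism of $\Pi$ defined by $1\in\hat\Z$. As $y_i$ is rational over $\F_p$, the group $\varphi(I_i)$ is again the image of an inertia group of $Z$ at $y_i$, hence is conjugate to $I_i$ in $\Pi$. Therefore $\rho\mapsto\rho\circ\varphi$ preserves irreducibility and \eqref{eq:Pi}, and so permutes the finite set $\sS$. Choose $d\ge1$ such that $\varphi^d$ acts trivially on $\sS$, and put $q=p^d$.

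For $\rho\in\sS$, pick $T\in SL(r,E')$ with $\rho\circ\varphi^d=T\rho T^{-1}$, where $E'$ is a finite extension of $E$. By Burnside's theorem, the $\sO_{E'}$-span of $\rho(\Pi)$ is a lattice in the matrix algebra $M(r,E')$. Its stabilizer under conjugation is a compact subgroup of $SL(r,E')$ containing $T$. So $k\mapsto T^k$ extends continuously to $\hat\Z$, and $(g,dk)\mapsto\rho(g)T^k$ is the required representation of $\Pi\rtimes d\hat\Z$.
\end{proof}

Two lisse sheaves on $X_{\F_q}$, with coefficients in $\bar\Q_\ell$ or $\bar\Q_{\ell'}$, are {\it compatible} if at every closed point their Frobenius characteristic polynomials agree in $\C[t]$. An eigenvalue $\alpha$ of the geometric Frobenius $\Fr$ of $\F_q$ has {\it weight} $w$ if $|\alpha|=q^{w/2}$.

\begin{lemma}\label{lem:weights}
Let $\sA$ be a tame lisse sheaf on $X_{\F_q}$, pure of weight $0$. The dimensions of $H^0(\Pi,\sA)$ and $\Hp(\Pi,\sA)$ do not change when $\sA$ is replaced by a compatible tame lisse sheaf.
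\end{lemma}

\begin{proof}
The $L$-function of $\sA^\vee$ depends only on the Frobenius characteristic polynomials of $\sA$. By the trace formula and Poincar\'e duality it equals
\[
\prod_k\det\big(1-tq^n\Fr^{-1}\mid H^k(Y,\sA)\big)^{(-1)^{k+1}} .
\]
The space $H^k(Y,\sA)$ has weights $\ge k$ \cite[3.3.5]{Del80}, and $H^0(Y,\sA)$ is pure of weight $0$. So, counting with multiplicity, the number of poles on the circle $|t|=q^{-n}$ is $\dim H^0(\Pi,\sA)$. Likewise the number of zeros on $|t|=q^{1/2-n}$ is the dimension of the weight $1$ part of $H^1(Y,\sA)$. It remains to identify this part with $\Hp(\Pi,\sA)$.

The kernel of $\pi_1^{\text{\'et}}(Y)\to\Pi$ is topologically generated by pro-$p$ groups, so $H^1(Y,\sA)=H^1(\Pi,\sA)$. As $\pi_1^{\rm top}(C)$ maps onto $\Gamma$, the group $\pi_1^{\text{\'et}}(Z)$ maps onto $\Pi$. Hence $H^1(Y,\sA)$ embeds in the middle term of the $\Fr$-equivariant exact sequence
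\[
0\to H^1(\bar Z,v_*\sA)\to H^1(Z,\sA)\to\bigoplus_{i=1}^m\sA_{I_i}(-1),
\]
where $v\colon Z\to\bar Z$ is the inclusion and the last map is restriction to the inertia groups. By definition, $\Hp(\Pi,\sA)$ is the intersection of $H^1(Y,\sA)$ with the left term. That term is pure of weight $1$ \cite[3.2.3]{Del80}. The right term has weights $\ge2$, because the coinvariants $\sA_{I_i}$ are dual to $(\sA^\vee)^{I_i}$, which has weights $\le0$ \cite[1.8.1]{Del80}. This gives the identification.
\end{proof}

We now state the results on companions that we quote. Let $\sV_0$ be an irreducible lisse $\bar\Q_\ell$-sheaf on $X_{\F_q}$ whose determinant has finite order.
\begin{itemize}
\item[(a)] The sheaf $\sV_0$ is pure of weight $0$, and it is compatible with a semisimple lisse $\bar\Q_{\ell'}$-sheaf $\sV_0'$, its {\it companion} (L.~Lafforgue \cite[VII.6, VII.7]{Laf02}, Deligne \cite{Del12}, Drinfeld \cite[Thm.~1.1, \S1.2]{Dri12}).
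\item[(b)] After pull-back to a smooth curve over $\F_q$, every element of an inertia group at a puncture has the same eigenvalues on $\sV_0$ and on $\sV_0'$ (Deligne \cite[Thm.~9.8]{Del73}).
\item[(c)] A lisse sheaf on $X_{\F_q}$ is tame if and only if its pull-back to every smooth curve is tame (Kerz--Schmidt \cite[Thm.~1.1]{KS10}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
For $\rho\in\sS$, let $\sV'_\rho$ be the companion of the sheaf $\sV_\rho$ of Proposition~\ref{prop:descent}. On any curve, wild inertia acts trivially on $\sV_\rho$ by (c), hence unipotently on $\sV'_\rho$ by (b). It acts through a finite group since $\ell'\ne p$, so it acts trivially. By (c), $\sV'_\rho$ is tame. It therefore defines a $\bar\Q_{\ell'}$-representation $\rho'$ of $\Pi$, which is semisimple because $\Pi$ is normal in $\Pi\rtimes d\hat\Z$.

For $\rho,\sigma\in\sS$, apply Lemma~\ref{lem:weights} to $\sV_\rho^\vee\otimes\sV_\sigma$ and to $\End^0\sV_\rho$. We obtain
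\[
\dim\Hom_\Pi(\rho',\sigma')=\dim\Hom_\Pi(\rho,\sigma),\qquad \Hp(\Pi,\End^0\rho')=0 .
\]
Thus the $\rho'$ are irreducible and pairwise non-isomorphic, and they satisfy the last condition of \eqref{eq:Pi}. They satisfy the first by the Chebotarev density theorem, and the second by (b) applied to $C_{\F_q}$. So $\rho\mapsto\rho'|_\Gamma$ is an injection of the finite set $\sS$ into itself, hence a bijection. Every member of $\sS$ thus comes from a continuous $\bar\Q_{\ell'}$-representation of the compact group $\Pi$, and has traces in $\bar\Z_{\ell'}$.

The pair $(\ell',\iota')$ was arbitrary, and every embedding $L\to\bar\Q_{\ell'}$ extends to some $\iota'$. Hence $\tr\rho(\gamma)\in\sO_L$ for all $\rho\in\sS$ and $\gamma\in\Gamma$. By Burnside's theorem, $\rho(\Gamma)$ contains a basis of $M(r,L)$. As the traces are integral, $\rho(\Gamma)$ lies in the $\sO_L$-span of the dual basis for the trace form. So $\sum_{\gamma}\rho(\gamma)\sO_L^r$ is a finitely generated $\Gamma$-stable $\sO_L$-module which spans $L^r$. It is torsion free, hence projective, and $\rho$ is integral.
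\end{proof}

\begin{remark}
For $e\ge0$, define $\sS_e$ like $\sS$, but with $\dim\Hp(\Gamma,\End^0\rho)=e$ as the last condition in \eqref{eq:S}. Suppose that $\sS_e$ is finite. It is stable under ${\rm Aut}(\C)$, so its members have algebraic traces and, being irreducible, are defined over a number field. Section~\ref{sec:proof} then applies verbatim and shows that they are integral. Esnault has observed that the method of \cite{EG18} covers the case where the whole moduli space has dimension zero; see \cite{Den25}.
\end{remark}

\end{document}
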